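# Optimal Runtime Bounds from Ranking Functions for Recursive Integer Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lommen and Giesl recently introduced function call ranking functions to bound the runtime of recursive integer programs. In this paper, we determine the best bounds that such ranking functions imply. We first compute the exact optimum under the hypotheses of their theorem. For linear ranking functions it is $2^{O(N)}$, whereas their bound can be $2^{\Theta(N\log N)}$. We then replace the ranking functions by arbitrary bounds on how often each call and transition occurs on one branch of the recursion. For every control flow and every such bound, the worst-case runtime is a maximal product of multinomial coefficients, up to a factor that is polylogarithmic in this product. Finally, we consider any number of ranking functions that decrease by constant amounts or constant factors. Here a finite worst case is polynomial, $N^{\Theta(\log N)}$, or exponential. We decide which case holds and determine the exponent in the polynomial case.

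## 1 Introduction

Many techniques for automatic complexity analysis derive runtime bounds from ranking functions, e.g., [3, 4, 7, 8]. Without recursion, a run is a path, and a ranking function bounds its length. With non-tail recursion, a run is a tree. A ranking function then only restricts each branch, and one still has to find out how large the tree can be.

Lommen and Giesl [12] gave such a bound for the modular analysis in the tool KoAT. Their *function call ranking functions* (ρ-RFs) have three components. On every branch, these allow at most $n_0$ steps with a given non-recursive transition, $n_1$ steps with recursive transitions, and $n_2$ recursive calls. If each transition has at most $k$ recursive calls, their main theorem [12, Sect. 3.1 and App. B] yields the runtime bound

$$n_0+n_2\cdot\bigl(1+(1+k)\,n_0\bigr)\cdot(k\,n_1)^{n_2}. \tag{1}$$

The goal of this paper is to replace (1) by optimal bounds and to weaken its hypotheses.

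```
enum(b,c): while b > 0 and c > 0 do { enum(b,c-1); b <- b-1 }
fib(a):    if a >= 2 then return fib(a-1) + fib(a-2) else return a
mul(a):    if a >= 1 then { make three calls mul(floor(a/2));
                            while a > 0 do a <- a-1 }
```
**Fig. 1.** Three Recursive Procedures

*Example 1.* Start the procedures of Fig. 1 with all arguments equal to $N$. For their recursive transitions, (1) gives $N^{N+1}$, $N2^N$, and $N3^N$. Each of these bounds is too large for a different reason.

- For **enum**, (1) does not use all the information in the ρ-RF. We obtain the exact value $\binom{2N}{N}-1<4^N$.
- For **fib**, a ρ-RF cannot express that one call decreases $a$ by 2. We obtain the base $(1+\sqrt5)/2$.
- For **mul**, it cannot express that $a$ is halved. We obtain $N^{\log_2 3}$ up to logarithmic factors.

These three runtimes are well known. Here they are instances of theorems for arbitrary control flow, including loops, mutual recursion, and non-determinism, and each theorem has a matching lower bound.

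*Structure:* Sect. 2 recalls recursive integer programs. In Sect. 3 we compute the exact optimum in terms of $k,n_0,n_1,n_2$ (Thm. 4). We then present our central result, which lifts arbitrary bounds for branches to nearly optimal bounds for trees (Thm. 9). Sect. 4 determines the optimum for ρ-RFs on each individual control flow (Cor. 12) and classifies its growth for more general ranking functions (Thm. 13 and 14). Sect. 5 discusses limitations and related work. The proofs are in App. A.

## 2 Recursive Integer Transition Systems

Sect. 2.1 recalls the setting of [12], and Sect. 2.2 extracts the control flow of a program. Logarithms have base 2, and vectors are compared componentwise.

### 2.1 Syntax, Semantics, and Runtime Bounds

An *integer transition system with function calls* (ρ-ITS) has finitely many integer variables $\mathcal V$, locations $\mathcal L$, and transitions $(\ell_1,\varphi,\eta,\ell_2)$. The guard $\varphi$ is a conjunction of polynomial inequalities. The update $\eta$ maps each variable to a polynomial in the variables and in *function calls* $\ell'(\zeta)$, where $\ell'\in\mathcal L$ and $\zeta:\mathcal V\to\mathbb Z[\mathcal V]$.

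An evaluation grows a tree of configurations. The transition above can be applied at a leaf $(\ell_1,\sigma)$ whose state $\sigma$ satisfies $\varphi$. This adds a child at $\ell_2$ with the state given by $\eta$. For each call $\ell'(\zeta)$ in $\eta$, it also adds a child at $\ell'$ with the state given by $\zeta$. The first child has the undefined state $\bot$ until all calls have reached return locations and delivered their results. All expressions have the value 0 in $\bot$.

We fix a set of transitions $\mathcal T'$ (the *subprogram*), a transition $t\in\mathcal T'$, and a start location $\ell$. A transition $s$ starts in the location $\ell_s$. A call $\ell'(\zeta)$ is *recursive* if $\ell'=\ell_s$ for some $s\in\mathcal T'$, and a transition is recursive if it contains such a call. Let $k$ be the largest number of recursive calls in a transition of $\mathcal T'$.

A *local runtime bound* is a weakly increasing function of the absolute values $|\sigma|$ that bounds the number of applications of $t$ in every evaluation of $\mathcal T'$ from $(\ell,\sigma)$. Such bounds can be lifted to the full program by [12, Sect. 3.2].

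**Definition 2 (Function Call Ranking Function [12]).** A *ρ-RF* consists of three maps $r_{\rm d},r_{\rm tf},r_{\rm f}:\mathcal L\to\mathbb Z[\mathcal V]$. In the evaluations under consideration, none of them may increase along an edge for a transition of $\mathcal T'$ or for a recursive call. Moreover, the following component must be positive at the parent and strictly smaller at the child:

- $r_{\rm d}$ on edges for $t$, if $t$ is not recursive,
- $r_{\rm tf}$ on edges for recursive transitions, and
- $r_{\rm f}$ on edges for recursive calls.

### 2.2 Skeletons

**Definition 3 (Skeleton).** The *skeleton* of $\mathcal T'$ is a directed multigraph on the $q$ start and target locations of $\mathcal T'$. Its set of *arcs* is the disjoint union $E=\bigcup_{s\in\mathcal T'}E_s$. All arcs of $E_s$ start in $\ell_s$. There is one *continuation arc* to the target of $s$, and one *call arc* to the location of each recursive call of $s$.

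A *tree* of the skeleton is a finite rooted tree of locations with root $\ell$. Every inner node is an *$s$-step* for some $s\in\mathcal T'$: it has the location $\ell_s$ and one child at the target of each arc in $E_s$. The *branch* of a node $u$ is the path from the root to $u$, and $\#u\in\mathbb N^E$ counts the arcs on it.

Similarly, $\#w$ is the *count vector* of a path $w$ in the skeleton. Paths may repeat locations and arcs. Deleting the states and the non-recursive calls from an evaluation yields a tree of the skeleton. So our task is to count $t$-steps.

Since it is undecidable whether $t$ is applied at all, optimality must refer to the information that the analysis uses. A skeleton records neither guards nor updates, nor whether calls return. Accordingly, the programs in our lower bounds have an unguarded *exit transition* from each location to a fresh return location. Exit transitions never lead to $t$, and we do not count them as part of the skeleton.

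## 3 Computation of Optimal Runtime Bounds

In Sect. 3.1 we use only the four numbers that occur in (1). In Sect. 3.2 we take the skeleton into account and no longer require a ρ-RF.

### 3.1 Ranking Functions

For $k=0$, the bound $n_0$ is already optimal. The remaining cases are settled by a direct count.

**Theorem 4 (Optimal Local Runtime Bounds by ρ-RFs).** *Let $k\ge1$, and let $n_0,n_1,n_2\in\mathbb N$ bound the initial values of a ρ-RF $\langle r_{\rm d},r_{\rm tf},r_{\rm f}\rangle$. Define*

$$R=\sum_{j=1}^{n_2}k^{j-1}\binom{n_1+j-1}{j}.$$

*The number of $t$-steps is at most $R$ if $t$ is recursive, and at most $n_0(1+kR)$ otherwise. For each $k$, a single ρ-ITS with linear guards, linear updates, and a linear ρ-RF attains both bounds for all $n_0,n_1,n_2$.*

Both expressions are weakly increasing, so they can replace (1) in the analysis of [12]. They never exceed (1), as $\binom{n_1+j-1}{j}\le n_1^j$. Moreover,

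$$1+kR\;\le\;k^{n_2}\binom{n_1+n_2}{n_2}\;\le\;(k+1)^{n_1+n_2}.$$

*Example 5.* The procedure **enum** has the ρ-RF $\langle0,b,c\rangle$ and $k=1$. Thm. 4 yields $\binom{b+c}{c}-1$ instead of $c\cdot b^c$. For any fixed $k$ and $n_1=n_2=N$, we have $R=\Theta((4k)^N/\sqrt N)$, whereas (1) is at least $N(kN)^N$.

### 3.2 Lifting Branch Bounds to Local Runtime Bounds

A ρ-RF imposes three linear inequalities on the vectors $\#u$. We now allow arbitrary upper bounds on these vectors.

**Definition 6 (Branch Bound).** A downward closed set $X\subseteq\mathbb N^E$ is a *branch bound* for a tree if $\#u\in X$ for all its steps $u$. Let $\operatorname{opt}(X)$ be the supremum of the number of $t$-steps over all trees with branch bound $X$.

For a vector $x$ indexed by arcs, let $x_s=\sum_{e\in E_s}x_e$. For $x\in\mathbb N^E$ we define

$$M(x)=\prod_{s\in\mathcal T'}\frac{x_s!}{\prod_{e\in E_s}x_e!},\qquad M_t(x)=(x_t+1)\,M(x).$$

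Both functions are weakly increasing. They do not depend on the counts of non-recursive transitions other than $t$.

**Lemma 7 (Upper Bound for One Count Vector).** *For every $b\in\mathbb N^E$, a tree has at most $M_t(b)$ $t$-steps $u$ with $\#u\le b$.*

This lemma lets us apply techniques for non-recursive programs to recursive ones. Turn every arc into a transition without calls. It keeps the original guard and performs the update $\zeta$ for a call arc, or the update $\eta$ with arbitrary call results for a continuation arc. The branch of any step is a run of this program. So if $b_e$ are local runtime bounds for its transitions, obtained for instance by multiphase ranking functions [4], then $M_t(b)$ is a local runtime bound for $t$.

The converse of Lemma 7 is harder, because each node of a tree must commit to one transition and each branch must follow the skeleton. Let

$$L(x)=\sum_{s\in\mathcal T'}\Bigl(x_s-\max_{e\in E_s}x_e\Bigr).$$

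**Lemma 8 (Lower Bound for One Count Vector).** *Let $x$ be the count vector of a path from $\ell$ to $\ell_t$. There is a tree in which all steps $u$ satisfy $\#u\le x$ and which has at least $M_t(x)/(L(x)+|\mathcal T'|+1)^q$ $t$-steps.*

The loss depends on $L(x)$, which is at most $\log M(x)$, and not on the length of the path. Hence the next theorem is precise for polynomial runtimes as well as for exponential ones.

**Theorem 9 (Optimal Local Runtime Bounds by Branch Bounds).** *For any skeleton and any downward closed $X\subseteq\mathbb N^E$, let*

$$\Phi=\Phi(X)=\sup\{M_t(\#w)\mid w\text{ is a path from }\ell\text{ to }\ell_t,\ \#w\in X\}.$$

*If $\Phi\in\{0,\infty\}$, then $\operatorname{opt}(X)=\Phi$. Otherwise, with $\lambda=\lfloor\log\Phi\rfloor+1$,*

$$\frac{\Phi}{(\lambda+|\mathcal T'|)^{q}}\;\le\;\operatorname{opt}(X)\;\le\;3\,(\lambda^2+2)^{|E|}\,\Phi .$$

*The lower bound is realized by a linear ρ-ITS that depends only on the skeleton, started in a state from which all evaluations have the branch bound $X$.*

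*Example 10.* Let **g**$(a,b)$ return **g**$(2a,b)+{}$**g**$(4a,2b)$ if $0<a<b$. Each call halves $b/a$. So the branch of a recursive step has at most $\log b$ call arcs and no continuation arc. Thus $\Phi\le b(1+\log b)$, and the runtime is $b\,(\log b)^{O(1)}$.

This procedure has no ρ-RF. Indeed, let $c(a)\,b^D$ be the leading term of $r_{\rm f}$ as a polynomial in $b$. Iterating the second call from $(1,b)$ for $b\to\infty$ shows that $c(4^j)\,2^{jD}$ is non-negative and non-increasing in $j$. Then $r_{\rm f}$ is constant, so it cannot decrease strictly.

## 4 Computation of Asymptotic Runtime Bounds

We now return to ranking functions and keep the skeleton fixed. Constants hidden in asymptotic notation may depend on the skeleton and on the type defined next.

### 4.1 Ranking Vectors

**Definition 11 (Ranking Vector).** A *type* $f$ assigns to each arc $e$ a partial map $f_e:\mathbb N^m\to\mathbb N^m$. It acts on each component $i$, called a *rank*, in one of two ways:

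- $z\mapsto z-\delta_{e,i}$ for $z\ge\delta_{e,i}$, where $\delta_{e,i}\in\mathbb N$, or
- $z\mapsto\lfloor a_{e,i}\,z\rfloor$ for $z\ge1$, where $0<a_{e,i}<1$ is rational.

An arc is *shrinking* if the second case occurs for some $i$. A type without shrinking arcs is *subtractive*.

Given $r_1,\dots,r_m:\mathcal L\to\mathbb Z[\mathcal V]$, let $r(u)$ be the vector of their values at a node $u$, with negative values replaced by 0. They form a *ranking vector of type $f$* if, for every edge from $u$ to $u'$ along an arc $e$, the vector $f_e(r(u))$ is defined and at least $r(u')$.

A ρ-RF is a subtractive ranking vector with $m=3$ and all $\delta_{e,i}\in\{0,1\}$.

Label the root of a tree with $n\in\mathbb N^m$, and compute the ranks of the other nodes by the maps $f_e$. The tree is *$n$-admissible* if all these ranks are defined. Let $W(n)$ be the supremum of the number of $t$-steps in $n$-admissible trees.

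The maps $f_e$ are monotonic and have upward closed domains. So every evaluation with initial ranks at most $n$ is $n$-admissible. Conversely, one program realizes all admissible trees (Lemma 17). Thus $W$ is *the best bound that follows from the skeleton and the ranking vector*.

Admissibility also constrains the leaves of a tree, whereas branch bounds only constrain its steps. For subtractive types, the following *refined skeleton* removes this difference. Let $\Delta\ge1$ bound all $\delta_{e,i}$. The locations are pairs $(\ell',c)$ with a *credit* $c\in\{0,\dots,\Delta\}^m$, and the start location is $(\ell,0)$.

- A *withdrawal* of kind $i$ is a transition with a single arc, which increases $c_i<\Delta$ by 1.
- There is a copy of $s$ at $(\ell_s,c)$ if $c\ge\delta_e$ for all $e\in E_s$. Its arc $e$ leads to the old target of $e$ with credit $c-\delta_e$.

Let $X_n$ consist of the count vectors with at most $n_i$ withdrawals of each kind $i$. Let $\widehat\Phi(n)$ be the maximum of $\Phi(X_n)$ over all copies of $t$.

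**Corollary 12 (Optimal Bounds for Every Skeleton).** *For every skeleton and every subtractive type, in particular for ρ-RFs, there is a constant $C$ such that for all $n\in\mathbb N^m$ with $\widehat\Phi(n)<\infty$,*

$$\widehat\Phi(n)\big/\log^C(2+\widehat\Phi(n))\;\le\;W(n)\;\le\;\widehat\Phi(n)\cdot\log^C(2+\widehat\Phi(n)).$$

*If $\widehat\Phi(n)=\infty$, then $W(n)=\infty$.*

### 4.2 Polynomial, Quasi-Polynomial, and Exponential Bounds

We now allow shrinking arcs and compute the growth of $W(n)$ for $n_i=\Theta(N^{d_i})$, where the $d_i\ge1$ are fixed integers. A rank with a constant initial value can first be stored in the locations, after which one adds the bounds for the copies of $t$.

Assume that $\ell_t$ is reachable from $\ell$. A location is *relevant* if it lies on a path from $\ell$ to $\ell_t$. A transition is *essential* if it is $t$ or has at least two arcs to relevant locations. By a *cycle* we mean a simple cycle through relevant locations.

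The type is *proper* if every cycle that contains an arc of an essential transition changes some rank. This always holds for ρ-RFs. If it fails, then $W(n)=\infty$ for large $N$: the offending cycle can be repeated freely, and each round has a $t$-step or a side branch leading to one.

A cycle is *slow* if it has no shrinking arc, and *fast* otherwise. An arc is *cyclic* if it lies on a cycle, and *slow* if it lies on a slow cycle. For $z\in\mathbb R_{\ge0}^m$, let

$$\kappa_e(z)=\max_{Z\ni e\text{ slow cycle}}\ \min\{z_i\mid Z\text{ decreases rank }i\},\qquad \kappa_s(z)=\max_{e\in E_s}\kappa_e(z),$$

where $\kappa_e=0$ if $e$ is not slow. So with ranks $N^{z_i}$, a slow cycle through $e$ can be repeated about $N^{\kappa_e(z)}$ times.

A *circulation* $y$ is a non-negative real combination of count vectors of cycles. Its *entropy* is $H(y)=\sum_s\sum_{e\in E_s}y_e\log(y_s/y_e)$, where terms with $y_e=0$ vanish. The function $H$ is concave and homogeneous of degree 1. Let $B$ be the matrix with $B_{i,e}=\log(1/a_{e,i})$ if $e$ shrinks rank $i$, and $B_{i,e}=0$ otherwise.

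A *route* is a sequence $C_0,e_0,\dots,e_{p-1},C_p$. Here the $C_j$ are distinct strongly connected components (SCCs), $\ell\in C_0$, $\ell_t\in C_p$, and $e_j$ is an arc from $C_j$ to $C_{j+1}$. Let $s_j$ be the transition of $e_j$, and let $s_p=t$. We define

$$\alpha=\max\sum_{j=0}^p\bigl(H(y^j)+\kappa_{s_j}(z^j)\bigr),\qquad z^j=d-B(y^0+\dots+y^j), \tag{2}$$

where the maximum ranges over all routes and all circulations $y^j$ inside $C_j$ with $z^p\ge0$. The notation $\widetilde\Theta$ hides powers of $\log N$ in both directions.

**Theorem 13 (Asymptotic Runtime Bounds).** *Let the type be proper and $n_i=\Theta(N^{d_i})$. Exactly one of the following cases holds.*

*(a) No transition has both a slow arc and another cyclic arc. Then $W(n)=\widetilde\Theta(N^\alpha)$. If the type is subtractive, then $W(n)=\Theta(N^\alpha)$ and $\alpha\in\mathbb N$.*

*(b) Some transition has a slow arc and another cyclic arc, but none has two slow arcs. Then $W(n)=N^{\Theta(\log N)}$.*

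*(c) Some transition has two slow arcs. Then*

$$\log W(n)=\Theta\Bigl(\max\ N^{\kappa_{e'}(d)}\bigl(1+(\kappa_e(d)-\kappa_{e'}(d))\log N\bigr)\Bigr),$$

*where the maximum ranges over distinct slow arcs $e,e'$ of one transition with $\kappa_e(d)\ge\kappa_{e'}(d)$. In particular, $W(n)=2^{\Theta(N)}$ if all $d_i=1$.*

The case can be decided in linear time by computing SCCs with and without the shrinking arcs. Once a route and the cycles for the $\kappa_{s_j}$ are fixed, (2) maximizes a concave function under linear constraints. So $\alpha$ can be computed to any precision.

For subtractive types, including ρ-RFs, $\alpha$ is computable in polynomial time. There, $\kappa_e(d)$ is the largest $D$ such that $e$ lies on a cycle that only decreases ranks with $d_i\ge D$. Then $\alpha=\max\sum_j\kappa_{s_j}(d)$ is a longest-path problem in the acyclic graph of SCCs.

For linear subtractive ranks, we also obtain the exact base of the exponential growth.

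**Theorem 14 (Optimal Base).** *Let the type be proper and subtractive, and let $\nu\in\mathbb N_{>0}^m$. Let $\beta$ be the maximum of $H(y)$ over all routes and all circulations $y$ inside $C_0\cup\dots\cup C_p$ with $\sum_ey_e\delta_e\le\nu$. Then $\log W(N\nu)=\beta N\pm O(\log N)$.*

*Example 15.*

- In **fib**, the call arcs subtract 1 and 2 from $a$. So $\beta=\max\{H(y)\mid y_1+2y_2\le1\}=\log\frac{1+\sqrt5}{2}$.
- In **mul**, let $t$ be the loop and allow $k$ halving calls. If the call arcs have total weight $\tau\le1$, the best value in (2) is $\tau\log k+(1-\tau)$. Hence $\alpha=\max(1,\log k)$.
- Suppose that one call halves $a$ and a second call halves $b$. For $a=N$ and $b=N^2$ we get $\alpha=H(1,2)=\log(27/4)$.
- Two calls with the arguments $a-1$ and $\lfloor a/2\rfloor$ fall under case (b).

Stirling's formula might suggest sharpening Thm. 14 to $\Theta(2^{\beta N}N^{j/2})$ for an integer $j$. A result on controlled random walks [10] shows that this is impossible in general.

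**Proposition 16 (Polynomial Factors).** *There are a skeleton, a subtractive type with $m=2$, and constants $\tau_-,\tau_+\in(0,\frac12)$ such that $W(N,N)$ is both $\Omega(4^NN^{-\tau_-})$ and $O(4^NN^{-\tau_+})$.*

## 5 Conclusion and Related Work

We determined the exact runtime bound implied by the values of a ρ-RF. For every fixed control flow, we determined the optimum up to a polylogarithmic factor, both for ρ-RFs and for arbitrary branch bounds. For ranks that may also shrink by constant factors, we classified the possible growth rates.

Some questions remain open. We do not determine the exact polylogarithmic factors in general. In Thm. 13(b) and (c), the leading constant of $\log W$ is only determined in the situation of Thm. 14. Moreover, branch bounds and ranking vectors do not express relations between sibling calls, such as the splitting of a list in quicksort. We have not implemented the new bounds.

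### 5.1 Related Work

The program model, ρ-RFs, and the lifting from local to global bounds are due to Lommen and Giesl [12], who extend [7]. The later description of KoAT [13] refers to [12] for recursion and names tightness guarantees for classes of loops as future work. Bounding an evaluation tree by its height and branching degree is also central to the analysis of cost relations [3]. The measure functions of [8] are a complete proof method for recursive programs and cover non-polynomial bounds, but their synthesis depends on a chosen template. Tight bounds for abstractions of non-recursive programs were obtained, e.g., in [5, 6].

The closest result on optimality is due to Eppstein [9]. He solves recurrences $F(x)=\max_i\sum_jF(x-\delta_{i,j})$ along a fixed ray, up to a factor that is polynomial in the argument. His vectors $\delta_{i,j}$ may have negative entries. For a single location, Thm. 14 is essentially a case of his theorem. We also use his idea of choosing transitions at random and comparing the resulting tree with a random walk. Thm. 9 additionally covers arbitrary control flow and arbitrary downward closed constraints, and its loss is polylogarithmic in the runtime itself.

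Entropy estimates for count vectors have been applied to two-variable recurrences in [11]. Counting paths by ordering the outgoing edges at each vertex goes back to the BEST theorem [1] and Whittle's formula [15]. The exponent in Thm. 13(a) generalizes the one known for single divide-and-conquer recurrences [2]. The growth in Thm. 13(b) is familiar from Mahler's partition problem [14].

## A Proofs

We first show that the trees in our lower bounds are evaluations of programs.

**Lemma 17 (Realization).** *Fix a skeleton.*

*(a) There is a linear ρ-ITS with this skeleton such that, for every $x\in\mathbb N^E$, the evaluations from a suitable state yield exactly the trees whose steps $u$ satisfy $\#u\le x$.*

*(b) For every type, there is a linear ρ-ITS with this skeleton whose variables $v_1,\dots,v_m$ form a ranking vector of that type, and whose evaluations from $v=n$ yield all $n$-admissible trees. For the type of a ρ-RF, these variables form a ρ-RF. For shrinking arcs, we allow the temporary variables described in [12, Sect. 2.1].*

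*Proof.* For (a), use one variable $v_e$ per arc. Every transition has the guard $v\ge0$, the arc $e$ decrements $v_e$, and we start with $v=x$.

For (b), the guard of $s$ states that $v\ge0$ and that $f_e(v)$ is defined for all $e\in E_s$. The arc $e$ sets $v$ to $f_e(v)$. A value $\lfloor av_i\rfloor$ is supplied by a temporary variable $v'$ with the guard $v'\le av_i<v'+1$. The condition $v\ge0$ ensures that the requirements on a ρ-RF also hold on edges to $\bot$.

In both cases we add a variable $z$. The $j$-th call of a transition sets $z$ to $j$, which makes the calls distinct. The continuation sets $z$ to the sum of their results. Given a tree as in the statement, evaluate it depth-first, calls before continuations, and take an exit transition at each leaf. Then all calls return, and their results do not affect any guard. ∎

### Proof of Theorem 4

Every branch has at most $n_1$ continuation arcs of recursive transitions and at most $n_2$ call arcs. If $t$ is not recursive, it also has at most $n_0$ arcs of $t$. A recursive step has children along both kinds of arcs. So its own branch has fewer than $n_1$ arcs of the first kind and fewer than $n_2$ of the second.

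Give the continuation arc of each recursive transition the number 0, and give its call arcs distinct numbers from $\{1,\dots,k\}$. The tree only branches at recursive steps. Hence a recursive step is determined by the word of numbers on its branch. Counting words with $i$ zeros and $j$ other letters, the number of recursive steps is at most

$$\sum_{j<n_2}k^j\sum_{i<n_1}\binom{i+j}{j}=\sum_{j<n_2}k^j\binom{n_1+j}{j+1}=R .$$

Deleting the at most $kR$ call edges splits the tree into at most $1+kR$ downward paths. If $t$ is not recursive, each of them has at most $n_0$ $t$-steps.

For optimality, take the variables $a,b,c,z$ and a location $g$ with an exit transition and two self-loops:

$$\begin{aligned}
s_1:&\quad a\ge0\wedge b>0\wedge c>0, && b\gets b-1,\quad z\gets\textstyle\sum_{j=1}^k g(a,b,c-1,j);\\
s_2:&\quad a>0, && a\gets a-1 .
\end{aligned}$$

Then $\langle a,b,c\rangle$ is a ρ-RF for both $s_1$ and $s_2$. Start with $(a,b,c)=(n_0,n_1,n_2)$. In every invocation of $g$, apply $s_1$ as long as possible, then $s_2$ as long as possible, and then exit. Every word counted above occurs, so $s_1$ is applied $R$ times. Each of the $1+kR$ invocations starts with $a=n_0$ and applies $s_2$ exactly $n_0$ times. ∎

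### Proof of Lemma 7

Let $u$ be a $t$-step with $\#u\le b$. For each $s$, list the arcs from $E_s$ on its branch in order. Extend this list to a word $w_s$ in which every $e\in E_s$ occurs exactly $b_e$ times. Also record $j=(\#u)_t\in\{0,\dots,b_t\}$. There are $M_t(b)$ possible records.

The record determines $u$. Walk down from the root, follow the next unread letter of $w_s$ at each $s$-step, and stop on reaching the $(j+1)$-th $t$-step. ∎

### Proof of Lemma 8

Consider a finite directed multigraph in which every vertex has equal in- and out-degree. A *pairing* is a permutation $\pi$ of its edges such that $\pi(a)$ starts where $a$ ends. Equivalently, it consists of one bijection $\pi_v$ from incoming to outgoing edges at each vertex $v$.

**Lemma 18 (Common Orbit).** *Suppose that the multigraph has at most $q$ vertices, and let $K\neq\varnothing$ be a weakly connected set of edges. For a uniformly random pairing, $K$ is contained in one orbit with probability at least $|K|^{-q}$.*

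*Proof.* Start with any pairing and visit each vertex $v$ once. When visiting $v$, replace $\pi_v$ by an independent uniformly random bijection. The final pairing is uniformly distributed.

At the visit of $v$, cut all orbits through $v$ into *excursions*. An excursion starts with an edge leaving $v$ and follows $\pi$ up to the first edge entering $v$. The excursions do not depend on $\pi_v$. The new $\pi_v$ links them according to a uniformly random permutation, and the orbits that avoid $v$ stay unchanged.

Call the visit *successful* if afterwards all excursions that meet $K$ lie in one orbit. Any $j\ge1$ given elements lie in one orbit of a uniformly random permutation with probability $1/j$. Indeed, deleting the other elements from the cycle notation leaves a uniformly random permutation of these $j$ elements. So each visit is successful with probability at least $1/|K|$, whatever happened before.

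A successful visit never separates two edges of $K$ that were in one orbit. It also puts all edges of $K$ incident to $v$ into one orbit. Since $K$ is weakly connected, it ends up in one orbit if all visits are successful. ∎

We now prove Lemma 8. Take $x_e$ distinguishable copies of each arc $e$, called *tokens*. Add one token $\star$ from $\ell_t$ to $\ell$, which we regard as belonging to the transition $t$. As $x$ is the count vector of a path from $\ell$ to $\ell_t$, the tokens form a connected multigraph with equal in- and out-degrees.

*A random tree.* We grow a tree from $\ell$. A node $u$ with $\#u\not\le x$ stays a leaf. Otherwise, consider the *remaining* tokens at $u$, namely $\star$ and $x_e-(\#u)_e$ copies of each arc $e$. At least one of them leaves the location of $u$. The reason is that the branch, preceded by $\star$, has entered this location once more than it has left it. Choose one of these outgoing tokens uniformly at random and apply its transition at $u$. The resulting tree is finite, and all its steps satisfy $\#u\le x$.

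Let $w=e_1\cdots e_h$ be a path from $\ell$ to $\ell_t$ with $\#w\le x$, and put $e_{h+1}=\star$. Among the tokens remaining after $e_1\cdots e_{i-1}$, let

- $A_i$ be the number that leave the current location,
- $S_i$ be the number that belong to the transition of $e_i$, and
- $T_i$ be the number of copies of $e_i$.

Then $w$ is the branch of a $t$-step with probability $Q(w)=\prod_{i=1}^{h+1}S_i/A_i$.

*A random path.* For a uniformly random pairing $\pi$ of the tokens, reveal $\pi(\star),\pi^2(\star),\dots$ until $\star$ appears. Each revealed token is uniformly distributed among the remaining ones that leave the current location. So this sequence spells $w\star$ with probability $P(w)=\prod_{i=1}^{h+1}T_i/A_i$.

For a fixed transition $s$, the numbers $S_i$ count down from $x_s$ (from $x_t+1$ if $s=t$) to $(x-\#w)_s+1$. For a fixed arc $e$, the numbers $T_i$ count down from $x_e$ to $(x-\#w)_e+1$. Finally, $T_{h+1}=1$. Therefore

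$$Q(w)=P(w)\cdot\frac{M_t(x)}{M(x-\#w)}. \tag{3}$$

*Comparison.* In each transition choose one arc with maximal $x_e$ and call it *major*. The other arcs are *minor*. Let $K$ consist of $\star$, all $L(x)$ tokens of minor arcs, and one token of each major arc with $x_e>0$. Then $K$ is weakly connected and $|K|\le L(x)+|\mathcal T'|+1$.

If the orbit of $\star$ contains $K$, then $x-\#w$ is supported on major arcs, so $M(x-\#w)=1$. By (3) and Lemma 18, the expected number of $t$-steps is

$$\sum_wQ(w)\ge M_t(x)\,|K|^{-q}.$$

Some tree has at least this many $t$-steps. ∎

### Proof of Theorem 9

If the counts of a transition are $z_1\ge z_2\ge\cdots$, its multinomial coefficient is

$$\prod_{j\ge2}\binom{z_1+\dots+z_j}{z_j}\;\ge\;\prod_{j\ge2}\binom{2z_j}{z_j}\;\ge\;2^{z_2+z_3+\cdots}.$$

Hence $L(x)\le\log M(x)$ for all $x$.

If $\Phi=0$, no $t$-step is possible. If $\Phi=\infty$, then Lemma 8 gives $\operatorname{opt}(X)=\infty$. Otherwise, $L(x)+1\le\lambda$ for all count vectors $x$ in the definition of $\Phi$. Apply Lemma 8 to a vector $x$ that attains $\Phi$. As $X$ is downward closed, this proves the lower bound, and Lemma 17(a) realizes it.

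For the upper bound, we cover all $t$-steps by few applications of Lemma 7. Define a grid by $g_0=0$ and $g_{i+1}=g_i+1+\lfloor g_i/\lambda\rfloor$. It has three properties.

- It contains $0,1,\dots,\lambda$.
- Rounding an integer $z\ge0$ up to the grid gives at most $(1+1/\lambda)z$. Indeed, $g_i<z$ implies $g_{i+1}\le z+z/\lambda$.
- We have $g_{i+1}+1\ge(1+1/\lambda)(g_i+1)$, and so $g_{\lambda^2}\ge2^\lambda-1\ge\Phi$.

Fix a tree with branch bound $X$, and let $x=\#u$ for a $t$-step $u$. Then $M_t(x)\le\Phi$. We define a vector $b\ge x$. If $x_e\le\Phi$, round $x_e$ up to the grid. Otherwise, let $b_e$ be the number of nodes of the tree. As $u$ varies, at most $(\lambda^2+2)^{|E|}$ vectors $b$ arise.

Choose major and minor arcs for $x$ as above. Minor counts are smaller than $\lambda$, so they are unchanged. Let $z$ be the major count of a transition $s$, and let $L_s=x_s-z$. With all other counts fixed, $M_t$ is a constant times a product of $L_s$ factors of the form $z+j$ with $j\ge1$. If $s=t$, there is one more such factor.

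If there is no such factor, changing $z$ has no effect. Otherwise $z<M_t(x)\le\Phi$, so $z$ is rounded to the grid and each factor is multiplied by at most $1+1/\lambda$. Thus

$$M_t(b)\le(1+1/\lambda)^{L(x)+1}M_t(x)\le3\Phi .$$

Summing Lemma 7 over all vectors $b$ completes the proof. ∎

### Proof of Corollary 12

Consider a node of a tree of the refined skeleton. Let $c$ be its credit, and let $w\in\mathbb N^m$ count the withdrawals on its branch. Then $n-w+c$ equals $n$ minus the sum of the $\delta_e$ over the other arcs of the branch. So it is the vector of ranks in the original skeleton.

Suppose that the refined tree has the branch bound $X_n$. At a copy of $s$ we then have $n-w+c\ge c\ge\delta_e$ for all $e\in E_s$. Hence contracting all withdrawals yields an $n$-admissible tree.

Conversely, take an $n$-admissible tree. Going down from the root, insert above each $s$-step the fewest withdrawals that ensure $c\ge\delta_e$ for all $e\in E_s$. After such a withdrawal of kind $i$, we have $c_i\le\max_{e\in E_s}\delta_{e,i}$. By admissibility this is at most $n_i-w_i+c_i$. So $c_i\le\Delta$ and $w_i\le n_i$, and the new tree has the branch bound $X_n$.

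Therefore $W(n)$ lies between the maximum and the sum of $\operatorname{opt}(X_n)$ over the constantly many copies of $t$. The claim follows from Thm. 9. ∎

### Proof of Theorem 13

Let $N$ be large. Put $\Lambda=2$ if the type is subtractive, and $\Lambda=\log N$ otherwise. Nodes at irrelevant locations may be taken to be leaves. We use four facts.

**(F1)** Suppose that a path with count vector $x$ starts with ranks $n'$, and that $h_i$ of its arcs change rank $i$. Then its final rank $i$ lies between $n_i'2^{-(Bx)_i}-\Delta h_i$ and $n_i'2^{-(Bx)_i}$. This follows by induction on the path. All maps $f_e$ are defined as long as all ranks are at least $\Delta$.

**(F2)** The count vector $x$ of a branch of an $n$-admissible tree satisfies $(Bx)_i\le\log n_i+O(1)$. The reason is that rank $i$ is at least 1 before the last arc that shrinks it. In particular, the branch has $O(\Lambda)$ shrinking arcs.

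**(F3)** Every path through relevant locations decomposes into a simple path and cycles. For a part of an admissible branch, there are $O(\Lambda)$ fast cycles by (F2). So it has $O(\Lambda)$ arcs that are not slow. The multiplicity of a slow cycle that decreases rank $i$ is at most the value of that rank at the start of the path.

**(F4)** If $x\in\mathbb N^E$ and $y\in\mathbb R_{\ge0}^E$ differ by $O(1)$, then $\log M(x)=H(y)\pm O(\log(2+\sum_ex_e))$. This follows from Stirling's formula and $H(y)=\sum_sy_s\log y_s-\sum_ey_e\log y_e$.

*Upper bounds in (b) and (c).* By (F3), the branches of all $t$-steps in an $n$-admissible tree are bounded by the following vector $b$, for a suitable constant $c$. Arcs to irrelevant locations get $b_e=0$. The other arcs of essential transitions get $\lceil cN^{\kappa_e(d)}\rceil$ if they are slow, and $\lceil c\log N\rceil$ otherwise. Any remaining arc gets the size of the tree, which does not affect $M_t(b)$.

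Let $e\in E_s$ have maximal $b_e$. The multinomial coefficient of $s$ is at most

$$\prod_{e'\in E_s\setminus\{e\}}\binom{b_s}{b_{e'}}\le\prod_{e'\in E_s\setminus\{e\},\ b_{e'}>0}(3b_s/b_{e'})^{b_{e'}} .$$

An arc $e'$ that is not slow contributes $O(\log^2N)$ to the logarithm of this product. A slow arc $e'\neq e$ only exists in case (c), and it contributes at most a constant times the expression stated there. Since $b_t$ is polynomial in $N$, Lemma 7 gives both upper bounds.

*Lower bounds in (b) and (c).* Let $e\ne e'$ be arcs of a transition $s$. Let $Z$ be a slow cycle starting with $e$, and let $Z'$ be a cycle starting with $e'$. Consider all paths that consist of a fixed path from $\ell$ to $\ell_s$, then $h$ copies of $Z$ and $h'$ copies of $Z'$ in any order, and then a fixed path to $\ell_t$.

Any two of these paths first differ in two arcs of $s$. So after appending a $t$-step to each and adding the missing children as leaves, they form a tree. It has at least $\binom{h+h'}{h'}\ge(1+h/h')^{h'}$ $t$-steps.

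In case (c), choose $e,e'$ attaining the maximum, and slow cycles $Z,Z'$ attaining $\kappa_e(d),\kappa_{e'}(d)$. Let $h=\lfloor\varepsilon N^{\kappa_e(d)}\rfloor$ and $h'=\lfloor\varepsilon N^{\kappa_{e'}(d)}\rfloor$. The cycles decrease rank $i$ by $O(\varepsilon N^{d_i})$ in total. By (F1), the tree is admissible for a small constant $\varepsilon>0$.

In case (b), let $h=\lfloor N^{1/3}\rfloor$ and $h'=\lfloor\varepsilon\log N\rfloor$. For small $\varepsilon$, all factors $2^{-(Bx)_i}$ are $\Omega(N^{-1/2})$. By (F1), all ranks stay at least $\Omega(N^{1/2})-O(N^{1/3})$, so the tree is admissible.

In both cases, $(1+h/h')^{h'}$ has the claimed size.

*Preparation for (a).* A transition with a slow arc has no other cyclic arc. Hence slow arcs contribute neither to $H(y)$ nor to $By$ for a circulation $y$. So in (2) it suffices to combine fast cycles. Their weights are bounded because $z^p\ge0$, and thus the maximum exists. For subtractive types there are no fast cycles, which gives $\alpha=\max\sum_j\kappa_{s_j}(d)\in\mathbb N$.

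It remains to prove $W(n)=N^\alpha\Lambda^{\pm O(1)}$.

*Upper bound in (a).* The branch of a $t$-step determines a route. Let $x^j$ count those of its arcs inside $C_j$ that are not slow. We call the route together with $x^0,\dots,x^p$ the *signature* of the step. By (F3), there are $\Lambda^{O(1)}$ signatures.

Fix a signature and one branch that has it. Decompose the part of this branch inside $C_j$ as in (F3), and let $\bar y^j$ be the sum of its fast cycles. On arcs that are not slow, $0\le x^j_e-\bar y^j_e\le1$. By (F2), there is a number $\theta=\log N+O(1)$ with

$$B(\bar y^0+\dots+\bar y^p)\le\theta d\qquad\text{and}\qquad n_i\le2^{\theta d_i}\ \text{ for all } i.$$

So the circulations $y^j=\bar y^j/\theta$ are feasible in (2). By (F4), $M(x^j)\le2^{\theta H(y^j)}\Lambda^{O(1)}$.

We count the branches with this signature one SCC at a time. Fix the node where such a branch enters $C_j$. Let $v$ be the node reached by its last non-slow arc inside $C_j$, or the entry node if there is none. Let $u$ be the $s_j$-step where the branch leaves $C_j$, or ends if $j=p$.

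At a transition with a slow arc, the branch can only stay in $C_j$ by taking this arc. So, as in Lemma 7, $v$ is determined by listing the non-slow arcs taken at each transition. Hence there are at most $M(x^j)$ choices for $v$.

From $v$ there is a unique maximal path of slow arcs in the tree, and $u$ lies on it. By (F1), rank $i$ at $v$ is at most $2^{\theta z^j_i}$. All cycles of this path are slow. So by (F3), it contains $O(2^{\theta\kappa_{s_j}(z^j)})$ $s_j$-steps. This includes the case where $s_j$ has no slow arc, since then the path ends at its first $s_j$-step.

Multiplying over $j$ gives at most $2^{\theta\alpha}\Lambda^{O(1)}=N^\alpha\Lambda^{O(1)}$ steps per signature.

*Lower bound in (a).* Fix a route and combinations $y^j$ of fast cycles that attain $\alpha$. Now let $\theta=\log N-c\log\Lambda$, where the constant $c$ is chosen below.

For each $j$, fix a path inside $C_j$ from its entry location on the route to $\ell_{s_j}$ that visits all locations of $C_j$. Multiply the cycle weights of $y^j$ by $\theta$, round them down, and splice that many copies of the cycles into this path. The resulting count vector satisfies $x^j=\theta y^j\pm O(1)$, and the path has length $O(\Lambda)$.

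We build a tree in stages $j=0,\dots,p$. Stage $j$ starts at the entry location of $C_j$ and has two parts.

1. Apply Lemma 8 to $x^j$ and the transition $s_j$. The resulting tree has depth $O(\Lambda)$. So by (F4), one of its levels contains at least $2^{\theta H(y^j)}\Lambda^{-O(1)}$ $s_j$-steps. Cut the tree at this level, so that these nodes become leaves.
2. Let $h_j=\lceil2^{\theta\kappa_{s_j}(z^j)}\rceil$. From each of these leaves, go $h_j$ times around a slow cycle attaining $\kappa_{s_j}(z^j)$. If $s_j$ has no slow arc, perform a single $s_j$-step instead. If $j<p$, start stage $j+1$ at the child along $e_j$ of each of these $h_j$ $s_j$-steps. This child is not on the cycle, because $e_j$ is not cyclic.

The number of $t$-steps is at least

$$\prod_{j=0}^p2^{\theta H(y^j)}\,h_j\,\Lambda^{-O(1)}\;\ge\;2^{\theta\alpha}\Lambda^{-O(1)}\;=\;N^\alpha\Lambda^{-O(1)} .$$

It remains to check admissibility. In this paragraph, the hidden constants do not depend on $c$. Put $z^{-1}=d$ and $\mu^j_i=\Lambda^{cd_i}2^{\theta z^j_i}$. For $j=-1$, this is $N^{d_i}=\Theta(n_i)$. Along any path in stage $j$, the shrinking factors for rank $i$ have the product $\Omega(2^{-\theta(By^j)_i})=\Omega(\mu_i^j/\mu_i^{j-1})$. If the slow cycle of this stage decreases rank $i$, then $\kappa_{s_j}(z^j)\le z^j_i$. So the number of arcs on the path that change rank $i$ is

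$$O(\Lambda\,2^{\theta z^j_i})=O(\Lambda^{1-c}\mu_i^j).$$

Since $\Lambda\ge2$, (F1) and induction on $j$ show that for large $c$, rank $i$ stays $\Omega(\mu^j_i)$ throughout stage $j$. As $\mu_i^j\ge2^c$, all ranks stay at least $\Delta$ when $c$ is large enough. ∎

### Proof of Theorem 14

Since the type is proper, cycles that change no rank contain only arcs of inessential transitions. They affect neither $H$ on circulations nor $M_t$ on paths from $\ell$ to $\ell_t$. So we may discard them. In particular, the maximum $\beta$ exists.

Every $N\nu$-admissible tree has the branch bound $X=\{x\mid\sum_ex_e\delta_e\le N\nu\}$. Decompose a path from $\ell$ to $\ell_t$ with count vector in $X$ into a simple path and cycles. After discarding as above, $O(N)$ cycles remain. They lie in the SCCs of one route, and their sum divided by $N$ is feasible for $\beta$. By (F4), $\log\Phi(X)\le\beta N+O(\log N)$. Thm. 9 gives the upper bound.

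Conversely, take an optimal route and circulation $y$. Fix a path from $\ell$ to $\ell_t$ that visits all locations of $C_0,\dots,C_p$. Multiply the cycle weights of $y$ by $N-c$, round down, and splice the cycles into this path. For a large constant $c$, the resulting count vector $x$ satisfies $\sum_ex_e\delta_{e,i}\le N\nu_i-\Delta$ for all $i$. Hence the tree of Lemma 8 is admissible. By (F4), it has at least $2^{\beta N}N^{-O(1)}$ $t$-steps. ∎

### Proof of Proposition 16

Take one location and two transitions $t,t'$ with four self-loops each. Their vectors $\delta_e$ are

$$t:\ (2,0),(2,0),(0,2),(0,2),\qquad t':\ (2,0),(0,2),(1,1),(1,1).$$

A node at depth $j$ has the ranks $(N-j-S_j,\,N-j+S_j)$ for an integer $S_j$. Ignore admissibility for the moment, and descend uniformly at random in a complete tree. At a $t$-step, $S_j$ changes by $\pm1$ with equal probability. At a $t'$-step, it stays unchanged with probability $\frac12$ and otherwise changes in the same way. Let $p_j$ be the maximum of $\Pr(S_j=0)$ over all complete trees of depth $j$.

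We use [10, Thm. 2] with the parameter $\frac12$. It concerns walks that start in 0, stay in place with an adaptively chosen probability in $[0,\frac12]$, and otherwise move by $\pm1$ with equal probability. It provides $\tau_\pm\in(0,\frac12)$ and $c,C>0$ such that, for all $j\ge1$, the supremum of $\Pr(S_j=0)$ lies between $cj^{-\tau_-}$ and $Cj^{-\tau_+}$. The step distribution is affine in the chosen probability. So by backward induction the choices 0 and $\frac12$ suffice, and this supremum is $p_j$.

For the lower bound, take a tree attaining $p_{N-2}$. It has $4^{N-2}p_{N-2}$ leaves with the ranks $(2,2)$. Keep only the steps that are ancestors of these leaves, and apply $t$ at each of these leaves. Both ranks are at least 2 at every step, so the tree is admissible.

For the upper bound, extend an admissible tree to a complete one. We have $\Pr(S_j=i)\le2^{|i|}p_{j+|i|}$, because $|i|$ further steps with $t$ would lead from $i$ to 0 with probability $2^{-|i|}$. A step of the admissible tree at depth $j$ satisfies $|S_j|\le N-j$. Hence the number of steps is at most

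$$1+\sum_{j=1}^N4^j\sum_{|i|\le N-j}2^{|i|}\,Cj^{-\tau_+}=O\Bigl(\sum_{j=1}^N2^{N+j}j^{-\tau_+}\Bigr)=O(4^NN^{-\tau_+}).\qquad∎$$
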